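# ON THE COMPLETE SET OF JASTROW-TYPE EIGENFUNCTIONS FOR THE CALOGERO-SUTHERLAND MODEL

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine every eigenfunction of the confined Calogero-Sutherland model that is a Jastrow factor times an eigenfunction of free oscillators. The set of Vacek, Okiji and Kawakami, known to describe only the center of mass motion, turns out to be one of *five* towers of such states. The other four carry relative excitations of degree 3, 5, 7 and 9, each occurring once the particle number reaches its degree. We give them in closed form, generate them with ordinary oscillator operators, and prove that there are no others for any number of particles.

---

The Calogero-Sutherland (CS) model$^1$ describes $N$ identical particles on a line, in a harmonic trap, with an inverse square pair interaction. Its excited states can be created with the raising operators of the $S_N$-extended Heisenberg algebra.$^2$ An orthogonal basis is provided by the generalized Hermite polynomials.$^3$ The eigenfunctions can also be obtained by a similarity transformation$^4$ or by explicit series,$^5$ and their angular parts have been constructed with Dunkl operators.$^6$ In all these constructions, the polynomial multiplying the ground state depends in general on the coupling.

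There is one well known exception. With $\hbar=\omega=m=1$, the Hamiltonian is

$$H=-\frac12\sum_i\partial_i^2+\frac12\sum_i x_i^2+\sum_{i<j}\frac{\kappa(\kappa-1)}{(x_i-x_j)^2},\qquad \kappa=\lambda+\gamma\ge0, \tag{1}$$

where $\gamma=0$ for bosons and $\gamma=1$ for fermions. Its eigenfunctions have the form

$$\psi=J\phi_o f,\qquad J=\prod_{i<j}|x_i-x_j|^\lambda(x_i-x_j)^\gamma,\qquad \phi_o=e^{-\frac12\sum_i x_i^2}. \tag{2}$$

Here $f$ is a symmetric polynomial satisfying

$$\Big(\sum_i x_i\partial_i-\tfrac12\Delta-\kappa M\Big)f=(E-E_o)f,\qquad \Delta=\sum_i\partial_i^2,\qquad M=\sum_{i<j}\frac{\partial_i-\partial_j}{x_i-x_j}, \tag{3}$$

and $E_o=\frac N2+\frac\kappa2N(N-1)$. The Jastrow ansatz asks that $\psi$ be $\prod_{i<j}|x_i-x_j|^\lambda$ times an eigenfunction of free bosons or fermions in the trap. For $\lambda\neq0$, this means that $f$ solves Eq. (3) at two different couplings, $\gamma$ and $\lambda+\gamma$. Vacek, Okiji and Kawakami (VOK)$^7$ found one such solution at each energy level. Gurappa and Panigrahi$^8$ generated these states with a single oscillator raising operator. They showed that $f$ is the Hermite polynomial $H_I(\sqrt N R)$, with $R=\frac1N\sum_ix_i$, so that only the center of mass is excited.

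It is natural to ask how far the ansatz really reaches. The known bases do not answer this, since the levels are highly degenerate and the coupling may cancel in a linear combination. The cubic $\sum_i(x_i-R)^3$ is a familiar example of a solution that does not contain the coupling. To our knowledge, the question has not been settled.

In this paper, we solve the ansatz completely. We first state the result and introduce variables in which $M$ is a single derivative. We then show, by induction on $N$, that a relative polynomial annihilated by both $\Delta$ and $M$ has degree 0 or 3. Every non-constant relative solution therefore belongs to one chain, starting from the cubic. This chain is constructed and shown to end at degree 9. Finally, we give the operator form of the new states.

Let $e_a$ be the elementary symmetric polynomials in $y_i=x_i-R$, and put $\nu=N(N-1)$. Define

$$\mu_a=\frac{(N-a)!}{N!}\,e_a,\qquad z=\mu_2,\qquad h_a=\sum_{j\ge0}\frac{(-z)^j}{j!}\,\mu_{a-2j}. \tag{4}$$

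Quantities with a negative index are zero. Then $h_0=1$, $h_1=h_2=0$ and $\sum_iy_i^2=-2\nu z$. By a *relative* polynomial we mean a translation invariant symmetric one. These are freely generated by $z,h_3,\dots,h_N$. Set

$$\begin{aligned}
u_0&=1,\qquad u_3=h_3,\qquad u_5=h_5,\qquad u_7=(N+10)h_7-(N-2)h_4h_3,\\
u_9&=-(N^4+35N^3-230N^2-240N-96)\,h_9+(N-2)(N^3-5N^2-96)\,h_6h_3\\
&\quad+(N-2)(N-3)(N^2-16)\,h_5h_4-\tfrac13(N-2)^2(N^2-12N-24)\,h_3^3,
\end{aligned} \tag{5}$$

and $f_d=e^{-\Delta/4}u_d$. Our result is the following.

*For every $N\ge2$ and every coupling, the functions*

$$\psi_{I,d}=J\,\phi_o\,H_I(\sqrt NR)\,f_d,\qquad I=0,1,2,\dots,\qquad d\in\{0,3,5,7,9\},\qquad d\le N, \tag{6}$$

*are eigenfunctions of $H$ with energy $E_o+I+d$. Conversely, if a symmetric polynomial solves Eq. (3) at two different couplings, it is a linear combination of the $H_I(\sqrt NR)f_d$ in Eq. (6) with a common value of $I+d$.*

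The tower $d=0$ is that of VOK.

We start from the formulae of Rühl and Turbiner.$^9$ On relative polynomials,

$$M=-\frac12\sum_a(N-a+2)(N-a+1)\,e_{a-2}\frac{\partial}{\partial e_a},\qquad
\Delta=\sum_{a,b}(\nabla e_a\cdot\nabla e_b)\frac{\partial^2}{\partial e_a\partial e_b}+\frac2NM,$$

where, for $a\ge b$,

$$\nabla e_a\cdot\nabla e_b=\frac{(b-1)(N-a+1)}{N}\,e_{a-1}e_{b-1}-\sum_{l\ge1}(a-b+2l)\,e_{a+l-1}e_{b-l-1}. \tag{7}$$

Thus $M\mu_a=-\frac12\mu_{a-2}$, which gives $Mh_a=0$. In the variables $z,h_3,\dots,h_N$,

$$M=-\frac12\frac{\partial}{\partial z}. \tag{8}$$

The $h_a$ are closely related to the elementary excitations of Loris and Sasaki,$^{10}$ which, however, depend on the coupling.

It is convenient to introduce

$$\Theta=-\frac\nu2\Delta+(N-1)M,\qquad (F,G)=-\nu\,\nabla F\cdot\nabla G. \tag{9}$$

Then $\Theta\mu_a=0$ and $\Theta(FG)=F\,\Theta G+G\,\Theta F+(F,G)$. If $G$ is homogeneous of degree $w$, one has $(z,G)=wG$. It follows that

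$$\Theta(z^jG)=z^j\Theta G+j(w+j-1)z^{j-1}G,\qquad \Theta h_a=-(a-2)h_{a-2}-zh_{a-4}. \tag{10}$$

The chain rule applied to Eq. (4) gives

$$(h_a,h_b)=\sum_{i,j}\frac{(-z)^{i+j}}{i!\,j!}(\mu_{a-2i},\mu_{b-2j})-b\,h_{a-2}h_b-a\,h_ah_{b-2}-2z\,h_{a-2}h_{b-2}.$$

Inserting Eq. (7) and $\mu_a=\sum_jz^jh_{a-2j}/j!$, we obtain all the products that will be needed:

$$\begin{aligned}
(N-2)(h_a,h_3)&=(a+1)(N-a)h_{a+1}-4(a-1)zh_{a-1}-4z^2h_{a-3}\\
&\quad-3(N-2)h_{a-2}h_3,\\[4pt]
(N-2)(N-3)(h_a,h_4)&=(a+2)(N-a)(N-a-1)h_{a+2}-2a(2N-3a+3)zh_a\\
&\quad+12(a-2)z^2h_{a-2}+8z^3h_{a-4}\\
&\quad-3(N-1)(N-2)h_{a-1}h_3-4(N-2)(N-3)h_{a-2}h_4,\\[4pt]
(N-2)(N-3)(N-4)(h_6,h_5)&=9(N-6)(N-7)(N-8)h_9-28(N-6)(N-10)zh_7\\
&\quad+60(N-8)z^2h_5-96z^3h_3+12(N-2)^2zh_4h_3\\
&\quad-3(N-2)(N^2-13N+24)h_6h_3\\
&\quad-3(N-2)(N-3)(3N-8)h_5h_4 .
\end{aligned} \tag{11}$$

A useful check is the point $y=(1-N,1,\dots,1)$. There $z=-\frac12$ and $\sum_ah_as^a=(1-s)e^{s+s^2/2}$. All gradients are radial at this point, so $(h_a,h_b)=-ab\,h_ah_b$, in agreement with Eq. (11).

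When $a,b\le N$, any $h_c$ with $c>N$ in Eq. (11) has a vanishing coefficient. We may therefore keep such $h_c$ as free symbols, a genuine polynomial being an expression in which they do not occur. A condition derived for general coefficients then applies, in particular, to genuine polynomials.

Now, let $f$ solve Eq. (3) at two couplings. The terms of highest degree show that $E-E_o=\deg f$ in both cases. Subtracting the two equations gives $Mf=0$, so $f$ solves Eq. (3) at every coupling. Expand $f=\sum_IH_I(\sqrt NR)F_I$, with relative polynomials $F_I$. Since the center of mass separates, each $F_I$ obeys the same equations, with eigenvalue $d=\deg f-I$.

Comparing homogeneous parts gives $F_I=e^{-\Delta/4}q$, with $q$ homogeneous of degree $d$. The condition $MF_I=0$ says that $M$ annihilates every $\Delta^jq$. By Eqs. (8) and (9), this is equivalent to

$$q,\ \Theta q,\ \Theta^2q,\ \dots\quad\text{are all independent of } z. \tag{12}$$

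Conversely, every such $q$ gives a solution $e^{-\Delta/4}q=e^{\Theta/2\nu}q$. The last non-zero member of the sequence (12) is annihilated by both $\Delta$ and $M$. This possibility is restricted by the following fact.

*A non-zero homogeneous relative polynomial $q$ with $\Delta q=Mq=0$ has degree 0 or 3.*

For $N=2$, this follows from Eq. (8). Let $N\ge3$, and assume the statement for $n=N-1$ particles. We expand about a configuration in which $n$ particles coincide; restrictions to such clusters have been studied, for special couplings, by Feigin.$^{11}$ Let $w_1,\dots,w_n$ and $t$ be the positions of the first $n$ particles and of the last one, all measured from the center of mass of the first $n$. If $q$ has degree $d$, then

$$q=\sum_jt^{d-j}g_j(w),$$

where $g_j$ is a relative polynomial of degree $j$ for $n$ particles.

For the rest of the induction step, $\Delta$, $M$, $\Theta$, $(\cdot,\cdot)$, $z$, $e_a$ and $h_a$ refer to these $n$ particles. The $N$-particle operators are

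$$\Delta+\frac Nn\partial_t^2\qquad\text{and}\qquad M+\sum_{i=1}^n\frac{1}{t-w_i}\Big(\frac Nn\partial_t-\partial_i\Big),$$

where $\partial_i$ is taken at fixed $t$, so that $\sum_i\partial_i=0$. Put $p_l=\sum_iw_i^l$ and $W_l=\sum_iw_i^l\partial_i$. Expanding in $1/t$, we find

$$\Delta g_{j+2}=-\frac Nn(d-j)(d-j-1)\,g_j,\qquad
Mg_{j+2}=\sum_{l\ge0}\Big[W_{l+1}-\frac Nn(d-j+l)\,p_l\Big]g_{j-l}. \tag{13}$$

The first non-zero $g_j$ is annihilated by $\Delta$ and $M$. By the induction hypothesis, it is $g_0$ or $g_3$.

Suppose $g_0\ne0$. Then $\Delta g_2=-\frac Nnd(d-1)g_0$ and $Mg_2=-Ndg_0$. But $g_2$ is a multiple of $z$, so $\Delta g_2=\frac2nMg_2$. Hence $d(d-3)=0$, as claimed.

In the remaining case $n\ge3$, and we may take $g_3=h_3$. Put $\delta=d-3$ and suppose that $\delta\ge1$. Equation (13) gives $\Delta g_4=Mg_4=0$, so $g_4=0$. At the next order,

$$\Delta g_5=-\frac Nn\delta(\delta-1)h_3,\qquad Mg_5=(3-N\delta)h_3 .$$

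Using Eqs. (8)–(10), we get

$$g_5=\alpha h_5+\beta zh_3,\qquad\beta=2(N\delta-3),\qquad 6(\beta-\alpha)=(n-1)\big[N\delta(\delta-3)+6\big]. \tag{14}$$

For $n=3$ the coefficient $\alpha$ must vanish. This gives $\delta^2-9\delta+6=0$, which has no integer root. We may thus assume $n\ge4$.

Newton's identities give $p_3=3e_3$ and $p_5=5(e_5-e_2e_3)$. Since $W_l=\frac1{l+1}\nabla p_{l+1}\cdot\nabla$ on relative polynomials,

$$W_2F=-(n-2)(h_3,F),\qquad W_4h_3=W_2\big[(n-3)(n-4)h_5-6(n-2)zh_3\big].$$

The equations for $g_6$ are $\Delta g_6=0$ and $Mg_6=W_2h_3=4z^2-4(n-3)h_4$. The second fixes the terms containing $z$, and the first then fixes the rest:

$$g_6=-2(n-3)(n-5)h_6+8(n-3)zh_4-3(n-1)(n-2)h_3^2-\tfrac83z^3. \tag{15}$$

For $g_8$, Eq. (13) reads

$$\begin{aligned}
\Delta g_8&=-\frac Nn(\delta-3)(\delta-4)\,g_6,\\
Mg_8&=\big[6-N(\delta-3)\big]g_6-3N(n-1)(n-2)\,\delta\,h_3^2\\
&\quad+\big[\alpha+(n-3)(n-4)\big]W_2h_5+\big[\beta-6(n-2)\big]W_2(zh_3).
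\end{aligned} \tag{16}$$

These are eight equations for the seven coefficients of $g_8$. To find their compatibility condition, put $\epsilon=5n^2-16n-69$ and define two linear forms on polynomials of degree 6:

$$\begin{array}{c|cccc}
&h_6&zh_4&h_3^2&z^3\\ \hline
S&8&-48&\dfrac{8(n+11)}{n-2}&-3\epsilon\\[8pt]
T&8(n+59)&3(5n^2-32n-213)&\dfrac{16(n-1)(8n-29)}{n-2}&-3(n+5)\epsilon
\end{array}$$

The form $S$ vanishes on each of

$$\begin{aligned}
\Theta h_8&=-6h_6-zh_4,\\
(n-2)\,\Theta(h_5h_3)&=6(n-5)h_6-16zh_4-6(n-2)h_3^2,\\
(n-2)(n-3)\,\Theta(h_4^2)&=6(n-4)(n-5)h_6-2(n^2+3n-30)zh_4-3(n-1)(n-2)h_3^2+8z^3 .
\end{aligned}$$

The form $T$ is chosen so that $T(F)=(n-1)S(F)+\frac2jS(\Theta(zF))$, where $z^{j-1}$ is the power of $z$ in the monomial $F$. By Eqs. (8) and (9), these two properties mean that

$$T(MG)=\tfrac12n(n-1)\,S(\Delta G)\qquad\text{for every } G \text{ of degree } 8. \tag{17}$$

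From Eqs. (11) and (15),

$$\begin{aligned}
S(g_6)&=-624(n-1),& T(g_6)&=-48(n-1)^2(5n+4),\\
T(W_2h_5)&=144(n-1)(4n-37),& T(W_2(zh_3))&=-24(n-1)(5n^2+2n-205).
\end{aligned}$$

We substitute these values and Eqs. (14) and (16) into Eq. (17), with $G=g_8$. After division by $-96(n-1)^2$, the condition becomes

$$N\big[(N-7)(\delta+3)(\delta-2)-14\delta+132\big]=192. \tag{18}$$

This equation has no integer solution with $N\ge5$ and $\delta\ge1$. The values $N=5$ and $N=7$ do not divide 192. For $N=6$ it reads $\delta^2+15\delta-106=0$, and for $\delta=1$ it reads $2N^2-73N+96=0$. The discriminants, 649 and 4561, are not squares. For $N\ge8$ and $\delta\ge2$, the bracket is at least $\delta^2-13\delta+126\ge84$, so the left side exceeds 192. This completes the induction.

We now return to $N$ particles and build the sequence (12) from its lower end, which is a multiple of $1$ or of $h_3$. Nothing lies above $1$, because the only relative polynomial of degree 2 is $z$. Above $h_3$, each step is unique if it exists. Indeed, the difference of two candidates is annihilated by $\Delta$ and $M$ and has degree larger than 3.

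In degree 5, the only polynomial independent of $z$ is $h_5$. It exists for $N\ge5$, and $\Theta h_5=-3h_3$. In degree 7,

$$\Theta h_7=-5h_5-zh_3,\qquad (N-2)\,\Theta(h_4h_3)=5(N-4)h_5-(N+10)zh_3 .$$

The only combination whose image is independent of $z$ is $u_7$, and

$$\Theta u_7=-10(N+3)\,h_5. \tag{19}$$

Since $u_7$ contains $h_7$, this step exists exactly when $N\ge7$.

In degree 9, with $N\ge7$, we have

$$\begin{aligned}
\Theta h_9&=-7h_7-zh_5,\\
(N-2)\,\Theta(h_6h_3)&=7(N-6)h_7-7(N-2)h_4h_3-20zh_5-4z^2h_3,\\
(N-2)(N-3)\,\Theta(h_5h_4)&=7(N-5)(N-6)h_7-2(N-2)(5N-12)h_4h_3\\
&\quad-(N^2+15N-114)zh_5+36z^2h_3,\\
(N-2)\,\Theta(h_3^3)&=12(N-3)h_4h_3-12z^2h_3 .
\end{aligned}$$

Combine these four lines with coefficients $b_0,b_1,b_2,b_3$. The terms containing $z$ cancel when

$$b_0=-20b_1-(N^2+15N-114)b_2,\qquad 3b_3=9b_2-b_1 .$$

What remains is proportional to $u_7$ when $(N^2-16)b_1=(N^3-5N^2-96)b_2$. Up to a factor, the only solution is $u_9$, and

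$$\Theta u_9=\Lambda\,u_7,\qquad\Lambda=7N(3N^2-17N-16)>0. \tag{20}$$

The coefficient of $h_9$ in $u_9$ is $-1360$ for $N=7$ and $-5280$ for $N=8$. This step therefore exists exactly when $N\ge9$.

It remains to show that the chain stops here. For $N\ge9$, a polynomial of degree 11 that is independent of $z$ can be written as

$$q=c_0h_{11}+(N-2)\big[c_1h_8h_3+c_2h_5h_3^2\big]+(N-2)(N-3)\big[c_3h_7h_4+c_4h_4^2h_3+(N-4)c_5h_6h_5\big].$$

Suppose that $\Theta q=9\ell\,u_9/(N-2)$. We use Eqs. (10) and (11) to compare the coefficients of $z^3h_3$, $z^2h_5$, $h_3^3$, $h_5h_4$, $zh_4h_3$ and $h_6h_3$, in this order:

$$\begin{gathered}
c_3+c_4-12c_5=0,\\
c_1+c_2-15c_3-15(N-8)c_5=0,\\
3c_2+(N-1)c_4=(N^2-12N-24)\,\ell,\\
4c_2-9(N-2)c_3+10(N-4)c_4-(N-2)(13N-40)c_5=9(N^2-16)\,\ell,\\
(N-2)c_1+32c_2+(N-2)(N-3)c_3+2(N^2+15N-66)c_4-12(N-2)^2c_5=0,\\
\begin{aligned}
-3(N-2)c_1+4(N-5)c_2-(N-1)(N-2)c_3+2(N-4)(N-5)c_4\quad&\\
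-2(N-2)(N^2-10N+18)c_5=3(N^3-5N^2-96)\,\ell.&
\end{aligned}
\end{gathered} \tag{21}$$

The first three equations eliminate $c_1$, $c_2$ and $c_3$. With $X=3(N-2)c_5$, the last three become

$$\begin{aligned}
-(13N+68)X+(53N-170)c_4&=(23N^2+48N-336)\,\ell,\\
(15N+48)X+(4N^2+25N-290)c_4&=(N-34)(N^2-12N-24)\,\ell,\\
-(2N^2+37N+204)X+(2N^2+105N-170)c_4&=(2N^3+65N^2-144N-1488)\,\ell .
\end{aligned}$$

Multiply these, respectively, by

$$\begin{gathered}
2N^4+57N^3+708N^2-785N-16830,\\
-20N^3-30N^2+102N+5780,\qquad -13N^3-348N^2+519N+6970,
\end{gathered}$$

and add. Both $X$ and $c_4$ drop out, leaving

$$108N\big[7N^2(N-5)^2+632N^2-164N-160\big]\,\ell=0. \tag{22}$$

The bracket is positive, so $\ell=0$. Hence there is no step of degree 11, and consequently none of any higher degree. This proves the result stated in Eq. (6).

Explicitly, $f_d=e^{\Theta/2\nu}u_d$ together with Eqs. (19) and (20) gives $f_0=1$, $f_3=h_3$ and

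$$\begin{aligned}
f_5&=h_5-\frac{3}{2\nu}h_3,\\
f_7&=u_7-\frac{5(N+3)}{\nu}h_5+\frac{15(N+3)}{4\nu^2}h_3,\\
f_9&=u_9+\Lambda\Big[\frac{u_7}{2\nu}-\frac{5(N+3)}{4\nu^2}h_5+\frac{5(N+3)}{8\nu^3}h_3\Big].
\end{aligned} \tag{23}$$

For example, in terms of $p_l=\sum_iy_i^l$,

$$f_5\ \propto\ p_5-\frac{5(N-2)}{N(N-1)}\,p_2p_3-\frac{5(N-3)(N-4)}{2N(N-1)}\,p_3 .$$

These states also have a simple operator form. Let $a_i^\dagger=(x_i-D_i)/\sqrt2$, where

$$D_i=\partial_i+\kappa\sum_{j\ne i}\frac{1-K_{ij}}{x_i-x_j}$$

is the Dunkl derivative$^{12}$ and $K_{ij}$ exchanges $x_i$ and $x_j$. One has $[\sum_jD_j^2,x_i]=2D_i$, and $\sum_jD_j^2=\Delta+2\kappa M$ on symmetric functions. For a symmetric homogeneous polynomial $q$ of degree $d$, these relations give

$$q(a^\dagger)\,\phi_o=2^{d/2}\,\phi_o\,e^{-(\Delta+2\kappa M)/4}q. \tag{24}$$

When $q=R^Iu_d$, the right side does not contain $\kappa$. With the ordinary oscillator operators $b_i^\dagger=(x_i-\partial_i)/\sqrt2$, we therefore have

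$$\psi_{I,d}\ \propto\ J\,\Big(\sum_ib_i^\dagger\Big)^I\,u_d(b^\dagger)\,\phi_o . \tag{25}$$

The case $d=0$ is the construction of Ref. 8. Conversely, suppose $\kappa\neq0$ and that the exchange terms can be dropped from $q(a^\dagger)\phi_o$. Then Eq. (24) yields a solution at the two couplings $0$ and $\kappa$, so $q$ is a combination of the $R^Iu_d$.

The towers with $d>0$ do not describe center of mass motion alone. Each such $f_d$ is odd under $y\to-y$. These states are thus orthogonal to all the VOK states, and to all states excited only in $R$ and the radial variable. Moreover, $u_d$ is not divisible by $\sum_iy_i^2$. In Calogero's separated basis,$^1$ $f_d$ therefore has a non-zero component whose angular polynomial has the full degree $d$.

In conclusion, the Jastrow ansatz for the CS model yields at most five states per level, and exactly five when both $N$ and $E-E_o$ are at least 9. It reaches beyond the center of mass, but among the relative excitations it gives only those of degree 3, 5, 7 and 9. The point at which it stops agrees with a simple count. For large $N$ there are $1,2,4,8,14$ relative monomials in degrees $3,5,7,9,11$. Prescribing both $\Delta q$ and $Mq$ is thus a square linear system in degrees 5, 7 and 9, and is first overdetermined in degree 11. Equations (18) and (22) show that no particle number produces an exception. The corresponding classification for particles with spin, and for other root systems, is not addressed here.
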